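\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}[subsection]{Theorem}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{lem}[subsection]{Lemma}
\newtheorem{cor}[subsection]{Corollary}

\newcommand{\ssec}{\subsection}
\newcommand{\on}{\operatorname}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}
\newcommand{\BC}{\mathbb C}
\newcommand{\BG}{\mathbb G}
\newcommand{\BH}{\mathbb H}
\newcommand{\BL}{\mathbb L}
\newcommand{\BV}{\mathbb V}
\newcommand{\bK}{\mathbf K}
\newcommand{\bG}{\mathbf G}
\newcommand{\bH}{\mathbf H}
\newcommand{\CC}{\mathcal C}
\newcommand{\Gr}{\mathbf{Gr}}
\newcommand{\bSet}{\mathbf{Set}}
\newcommand{\BVect}{\mathbb{V}ect}
\newcommand{\Hom}{\on{Hom}}
\newcommand{\End}{\on{End}}
\newcommand{\Nat}{\on{Nat}}
\newcommand{\Rep}{\on{Rep}}
\newcommand{\Coinv}{\on{Coinv}}
\newcommand{\prolim}{\mathop{\text{``}\varprojlim\text{''}}}
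\newcommand{\oL}{\otimes_{\BL}}

\begin{document}

\title[Endomorphisms of the functor of coinvariants]
{Algebraic groups over a 2-dimensional local field: \\
endomorphisms of the functor of coinvariants}
\author{Claude}
\date{Autonomous unpublished manuscript}


\maketitle

\section*{Introduction}

\ssec{}

Fix a non-archimedean local field $\bK$ and a split reductive group $G$ over it.
Gaitsgory and Kazhdan \cite{GK1} developed a theory of representations of
$\BG=G(\bK((t)))$, and of its central extensions, on pro-vector spaces. The
regular representation in their theory is an object $M=M_c(\BG)$ with two commuting
actions. An extension $\wh\BG$ acts on the left at a level $c$, and a second
extension $\wh\BG'$ acts on the right at the opposite level $c'$.

\medskip

Let $\BH$ be a quasi pro-unipotent group mapping to $\wh\BG'$, and consider the
functor $\Coinv_\BH$ on representations of level $c'$. The main result of the sequel
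\cite{GK2}, Theorem 3.3 there, says that evaluation at $M$ is an isomorphism
$$\End(\Coinv_\BH)\longrightarrow \End_{\wh\BG}(M_\BH).$$
Together with the work of Kapranov \cite{Ka}, it realizes the double affine Hecke
algebra as the endomorphism algebra of a functor.

\ssec{}

We give a short proof of this theorem. It has two steps. Write $\BL=\bG[[t]]$.

\medskip

First, we compute natural transformations from $\Coinv_\BH$ to a functor of the form
$\Pi\mapsto \Pi\oL N$, where $N$ is a representation of $\BL$. By Frobenius
reciprocity for $\wh\BG'$, they are the $\BL$-maps $M_\BH\to N$. By Frobenius
reciprocity for $\wh\BG$, these are in turn the $\wh\BG$-maps $M_\BH\to M\oL N$.
So the analogue of the theorem holds for every such target.

Second, $\Coinv_\BH$ is a direct summand of one of these functors. The projector is
given by averaging against an $\BH$-invariant functional on functions on the affine
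Grassmannian.

\medskip

The hypothesis on $\BH$ serves only to produce this functional. As a result the
theorem extends to other groups, for instance to $\BH=\bG[[t]]$, whose functor of
coinvariants need not be exact.

Section \ref{prelim} collects preliminaries, and Section \ref{statement} states the
results. The two steps are carried out in Section \ref{main proof}. They rely on one
computation with $M$, which occupies Section \ref{computation}.

\ssec{}

The only earlier proof we know is the one in \cite{GK2}. Following ideas of
Positselski (see \cite{Pos}), it constructs a functor of semi-invariants as the
equalizer of two maps, and shows by a descent argument that $M$ is a unit for it.
This requires an isomorphism of bimodules between $M$ and its mirror image, and the
coincidence of two comultiplications on $M$. It also uses pro-vector spaces of
distributions, inductive limits of pro-vector spaces, and the exactness of
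$\Coinv_\BH$. None of these is needed below, and no result of \cite{GK2} is assumed.

Two of our ingredients do have their origin there. One is the idea of viewing $M$ as
induced from $\BL$ on both sides. The left half of Proposition \ref{induced} is Lemma
5.8 of \cite{GK1}, and the right half is a weak form of Proposition 4.2(1) of
\cite{GK2}. The other is Lemma \ref{strict}(a), which is Lemma 0.6 of \cite{GK2}.
We prove all of these.

Lemma \ref{watts} is the classical argument of Eilenberg and Watts \cite{E,W}, and the
patching in Sect.~\ref{onto} is the usual one for sheaves on totally disconnected
spaces \cite{BZ}. For later work on the algebras $\End(\Coinv_\BH)$, including a
description through the left adjoint of $\Coinv_\BH$, see \cite{BKPW}.

\ssec{Notation}

The categories $\bSet$, $Vect$ and $\BVect=\on{Pro}(Vect)$ are those of \cite{GK1};
vector spaces are complex. We write $\BL^i\subset\BL$, $i\geq 1$, for the congruence
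subgroups.

The group $\wh\BG$ comes from a central extension of $G((t))$ by $G_m$, split over
$G[[t]]$, and $c$ is a smooth character of $\bK^\times$. The pair $(\wh\BG',c')$ is
the opposite one, see \cite{GK1}, Sect.~5.9. Objects of $\Rep_c(\wh\BG)$ are written
as left modules. Objects of $\Rep_{c'}(\wh\BG')$ are written as right modules, by the
rule $vg=g^{-1}v$.

We take three things from \cite{GK1}: the description of coinvariants in
Sect.~\ref{pro-groups}, the induction functor in Sect.~\ref{induction}, and the
construction of $M$ in Sect.~\ref{def of M}.

\section{Tensor products and induction} \label{prelim}

\ssec{}

Embed $G$ in $GL_d$, and let $Y_n\subset\BG$ consist of those $y$ for which the entries
of $y$ and $y^{-1}$ lie in $t^{-n}\bK[[t]]$. These sets exhaust $\BG$. They are stable
under inversion and under multiplication by $\BL=Y_0$ on either side, and
\begin{equation} \label{conj}
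y^{-1}\BL^{i+2n}y\subset \BL^i \qquad\text{for } y\in Y_n.
\end{equation}
Let $\wh Y_n$ and $\wh Y'_n$ be the preimages of $Y_n$ in the two extensions.

The space $\Gr_n=Y_n/\BL$ is compact and totally disconnected. The locally trivial
bundles $\wh Y_n/\BL^i$ and $\wh Y'_n/\BL^i$ over it therefore have continuous
sections. We denote by $C(\Gr_n)$ the space of locally constant functions on $\Gr_n$.

An action of $\wh\BG$ on $\prolim V_a$ provides, for all $n$ and $b$, a continuous map
$\wh Y_n/\BL^i\times V_a\to V_b$ for some $i$ and $a$, the vector spaces being
discrete. The group law holds in the same sense, uniformly on each $\wh Y_n$. Formulas
involving vectors in a pro-vector space are to be read in this way.

\ssec{} \label{pro-groups}

By a {\it pro-group} we mean $\BH=\prolim\bH^l$, where the $\bH^l$ are group-objects of
$\bSet$ and the transition maps are weakly surjective homomorphisms. (For locally
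compact groups this means that they have dense image.) It is {\it quasi pro-unipotent}
if each $\bH^l$ is a filtered direct limit of profinite groups. The group $\BL$ is a
pro-group, and so is a product of two pro-groups.

An object of $\Rep(\BH,Vect)$ is a smooth representation of some $\bH^l$. By
\cite{GK1}, Sect.~2, we have
$$\Rep(\BH,\BVect)\simeq \on{Pro}(\Rep(\BH,Vect)),$$
and the coinvariants $\BV_\BH=\Coinv_\BH(\BV)$ are computed term by term. In
particular, coinvariants for two commuting actions can be taken in either order.

A pro-vector space is {\it strict} if it can be written as $\prolim V_a$ with
surjective transition maps. Quotients of strict objects are strict.

\begin{lem} \label{strict}
Let $\BV$ be strict.

\noindent{\em (a)} Suppose that $\BV$ and $\BV'$ are representations of $\wh\BG$ or of
$\BL$. A map $\phi:\BV\to\BV'$ in $\BVect$ that commutes with each element of the group
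is a map of representations.

\noindent{\em (b)} Let $U$ be a vector space. A map out of $U\otimes\BV$ that kills
$u\otimes\BV$ for each $u\in U$ is zero.
\end{lem}

\begin{proof}
Since $\BV\to V_a$ is an epimorphism, a linear map $V_a\to W$ that vanishes on $\BV$ is
zero. For (a), project to a term $W$ of $\BV'$. The maps $\phi g-g\phi$, for
$g\in\wh Y_n$ or $g\in\BL$, are then all defined on one $V_a$, and each is zero there.
For (b), project the target to a term $W$, factor through some $U\otimes V_a$, and
restrict to each $u\otimes V_a$.
\end{proof}

\ssec{}

For a right representation $\pi$ and a left representation $N$ of $\BL$ on pro-vector
spaces, let $\pi\oL N$ be the coinvariants of the diagonal action on $\pi\otimes N$.

Let $A_i$ be the space of locally constant, compactly supported measures on the
unimodular group $\BL/\BL^i$. Set $A=\prolim A_i$, with respect to push-forward.
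Convolution gives isomorphisms
\begin{equation} \label{unit}
\pi\oL A\simeq\pi,\qquad A\oL N\simeq N.
\end{equation}
Term by term, this is the standard property of the Hecke algebra of $\BL/\BL^i$.

\begin{lem} \label{watts}
Let $N_1,N_2$ be left representations of $\BL$, with $N_1$ strict. Then
$\gamma\mapsto\gamma_A$ is a bijection
$$\Nat(-\oL N_1,\,-\oL N_2)\longrightarrow\Hom_\BL(N_1,N_2).$$
\end{lem}

\begin{proof}
Left translations are endomorphisms of the right representation $A$. So $\gamma_A$
commutes with them, and it is an $\BL$-map by Lemma \ref{strict}(a). Any $\BL$-map
$\psi$ arises from $\gamma=1\otimes\psi$.

Suppose that $\gamma_A=0$. Let $\pi\in\Rep(\BL,Vect)$ and $v\in\pi$. Naturality with
respect to the map $A\to\pi$, $a\mapsto v*a$, shows that $\gamma_\pi$ kills
$v\otimes N_1$. Hence $\gamma_\pi=0$, by Lemma \ref{strict}(b). For a general
$\pi=\prolim\pi_a$ we have $\pi\oL N_2=\varprojlim\,(\pi_a\oL N_2)$, so again
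$\gamma_\pi=0$.
\end{proof}

\ssec{Induction} \label{induction}

Let $\pi$ be a smooth right representation of $\BL/\BL^i$, and let $\bK^\times$ act on
it by the scalars prescribed by the level $c'$. Define $I'_n(\pi)$ as the space of
locally constant functions
$$f:\wh Y'_n/\BL^i\to\pi,\qquad f(xk)=f(x)k\quad\text{for }k\in\BL\times\bK^\times.$$
Set $I'(\pi)=\prolim I'_n(\pi)$, with the action $(fg)(x)=f(gx)$, and extend $I'$ to
pro-objects term by term.

This is the induction functor of \cite{GK1}, Sect.~3. As shown there, it is right
adjoint to the restriction functor $\Rep_{c'}(\wh\BG')\to\Rep(\BL,\BVect)$. The unit
and counit are
$$\eta_\Pi(v)=(x\mapsto vx),\qquad \epsilon_\pi(f)=f(1).$$

The same holds on the left. There the induced representation $I(N)\in\Rep_c(\wh\BG)$
is formed by functions with $f(kx)=kf(x)$, and the action is $(gf)(x)=f(xg)$.

\section{The functor of coinvariants} \label{statement}

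\ssec{} \label{def of M}

We recall the definition of $M=M_c(\BG)$ from \cite{GK1}, Sect.~5; it is also
reviewed in \cite{GK2}, Sect.~5. Let $M_{n,i}$ be the space of locally constant
functions $m$ on $\wh Y_n/\BL^i$, with values in the line of Haar measures on
$\BL/\BL^i$, that satisfy $m(zy)=c(z)^{-1}m(y)$ for $z\in\bK^\times$ and have compact
support modulo $\bK^\times$. Then
$$M=\prolim M_{n,i}.$$
The transition maps are restriction (in $n$) and integration along fibers (in $i$).

These maps are surjective, so $M$ is strict. As the system is countable, every element
of $M_{n,i}$ extends to a compatible family $m=(m_j)$, where $m_j$ is a function on
$\wh\BG/\BL^j$. We call such families elements of $M$.

The group $\wh\BG$ acts by left translations. The main theorem of \cite{GK1} provides
a commuting right action of $\wh\BG'$ at level $c'$, given as follows. Let
$g\in\wh Y'_n$ and $\wt g\in\wh Y_n$ have the same image in $\BG$, and let
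$j\geq i+2n$. Then
\begin{equation} \label{right}
(mg)_i(y)=\int_{\BL^i/g^{-1}\BL^jg} m_j(y\,u\,\wt g^{\,-1})\,du .
\end{equation}
Here $du$ is a non-zero invariant measure that does not depend on $m$ or $y$. The
central extension serves to normalize $du$, and the normalization will play no role.

The subgroup $\BL$ acts on the right by ordinary translations. So restriction of
functions to $\BL$ is a map
$$r:M\to A$$
that is $\BL$-equivariant on both sides.

\ssec{}

Let $\BH$ be a pro-group with a homomorphism to $\wh\BG'$. It gives a functor
$$\Coinv_\BH:\Rep_{c'}(\wh\BG')\to\BVect,$$
whose algebra of endomorphisms is denoted $E(\BG,\BH)_{c'}$.

The strict pro-vector space $M_\BH$, called $M_c(\BG,\BH)$ in \cite{GK2}, inherits the
left action of $\wh\BG$. To see this, write $M$ as the limit of its quotients
$M_a\in\Rep(\BH,Vect)$. The maps $M_a\to M_b$ by which the elements of $\wh Y_n$ act
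commute with $\BH$, so they descend to coinvariants.

Each element of $\wh\BG$ is an endomorphism of $M$ in $\Rep_{c'}(\wh\BG')$. Thus for
$\alpha\in E(\BG,\BH)_{c'}$ the map $\alpha_M$ commutes with each such element, and by
Lemma \ref{strict}(a) it is a $\wh\BG$-map. Our goal is the following result.

\begin{thm}[Gaitsgory--Kazhdan] \label{main}
For $\BH$ quasi pro-unipotent, $\alpha\mapsto\alpha_M$ is an isomorphism of algebras
$$E(\BG,\BH)_{c'}\longrightarrow\End_{\Rep_c(\wh\BG)}(M_\BH).$$
\end{thm}

\ssec{}

Let $\CC=\prolim C(\Gr_n)$, with $\BG$ acting by $(\chi g)(x)=\chi(gx)$. An
{\it invariant mean} for $\BH$ is a map of $\BH$-representations $\nu:\CC\to\BC$ with
$\nu(1)=1$.

\begin{lem} \label{mean}
A quasi pro-unipotent group has an invariant mean.
\end{lem}

\begin{proof}
Write $\CC=\prolim C_a$ with $C_a\in\Rep(\BH,Vect)$. The constant function $1$ has a
non-zero image $e$ in some $C_a$. For large $l$, the space $C_a$ is a smooth
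representation of $\bH^l$ in which $e$ is invariant.

Suppose that $e$ were a finite sum $\sum(v_sh_s-v_s)$ with $v_s\in C_a$ and
$h_s\in\bH^l$. All the $h_s$ come from one profinite group, and averaging over that
group would give $e=0$. So some $\bH^l$-invariant functional on $C_a$ takes the value
$1$ at $e$.
\end{proof}

Theorem \ref{main} is therefore the case $\BH_1=\BH_2$ of the next statement.

\begin{thm} \label{general}
Let $\BH_1$ and $\BH_2$ be pro-groups mapping to $\wh\BG'$, and assume that $\BH_2$ has
an invariant mean. Then evaluation at $M$ is a bijection
$$\Nat(\Coinv_{\BH_1},\Coinv_{\BH_2})\longrightarrow\Hom_{\wh\BG}(M_{\BH_1},M_{\BH_2}).$$
\end{thm}

When both groups are quasi pro-unipotent, this is the remark that closes Sect.~4 of
\cite{GK2}. A further source of invariant means is evaluation at the base point of the
Grassmannian, which gives:

\begin{cor}
The conclusion of Theorem \ref{main} holds for every pro-group $\BH$ whose map to $\BG$
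factors through $\bG[[t]]$.
\end{cor}

For $\BH=\bG[[t]]$, Proposition \ref{induced} below identifies $M_\BH$ with $I(\BC)$.
Thus $E(\BG,\bG[[t]])_{c'}$ is the endomorphism algebra of the representation of level
$c$ induced from the trivial one.

\section{Proof of Theorem \ref{general}} \label{main proof}

\ssec{}

Let $N$ be a left and $\pi$ a right representation of $\BL$. By adjunction, $r$ gives
equivariant maps
\begin{align*}
M\otimes N&\to I(N), & m\otimes w&\mapsto\bigl(x\mapsto r(xm)*w\bigr),\\
\pi\otimes M&\to I'(\pi), & v\otimes m&\mapsto\bigl(x\mapsto v*r(mx)\bigr).
\end{align*}

\begin{prop} \label{induced}
These maps induce isomorphisms
$$M\oL N\simeq I(N),\qquad \pi\oL M\simeq I'(\pi).$$
\end{prop}

We postpone the proof to Section \ref{computation}. Under these isomorphisms,
evaluation at $1$ becomes $r\otimes1$ and $1\otimes r$ respectively. In particular
$M\simeq I'(A)$, with $\epsilon_A=r$. Passing to $\BH$-coinvariants in the second
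isomorphism gives
\begin{equation} \label{coinv of ind}
I'(\pi)_\BH\simeq\pi\oL M_\BH,
\end{equation}
functorially in $\pi$.

\ssec{}

Denote by $F_N$ the functor $\Pi\mapsto\Pi\oL N$ on $\Rep_{c'}(\wh\BG')$. Its value at
$M$ is the $\wh\BG$-representation $I(N)$. For a natural transformation
$\beta:\Coinv_\BH\to F_N$, the map $\beta_M$ is $\wh\BG$-equivariant, again by
naturality and Lemma \ref{strict}(a).

\begin{prop} \label{step1}
For any pro-group $\BH$ mapping to $\wh\BG'$ and any $N$, the map $\beta\mapsto\beta_M$
is a bijection
$$\Nat(\Coinv_\BH,F_N)\longrightarrow\Hom_{\wh\BG}(M_\BH,M\oL N).$$
\end{prop}

\begin{proof}
We have three bijections:
\begin{align*}
\Nat(\Coinv_\BH,F_N)&\simeq\Nat(\Coinv_\BH\circ I',\,-\oL N)\\
&\simeq\Hom_\BL(M_\BH,N)\\
&\simeq\Hom_{\wh\BG}(M_\BH,M\oL N).
\end{align*}

The first comes from the adjunction between restriction and $I'$. It sends $\beta$ to
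the transformation $\gamma_\pi=(\epsilon_\pi\otimes1)\circ\beta_{I'(\pi)}$. Its inverse
sends $\gamma$ to $\beta_\Pi=\gamma_\Pi\circ\Coinv_\BH(\eta_\Pi)$. The two are inverse
by naturality and the triangle identities.

The second is $\gamma\mapsto\gamma_A$. It is bijective by \eqref{coinv of ind} and
Lemma \ref{watts}.

The third comes from the adjunction between restriction and $I$. From right to left,
it is $\phi\mapsto(r\otimes1)\circ\phi$.

Since $I'(A)=M$ and $\epsilon_A=r$, the first two bijections take $\beta$ to
$(r\otimes1)\circ\beta_M$. The third takes this to $\beta_M$.
\end{proof}

\begin{prop} \label{step2}
If $\BH$ has an invariant mean, then $\Coinv_\BH$ is a direct summand of $F_N$ for
$N=M_\BH$.
\end{prop}

\begin{proof}
Let $\Pi=\prolim\Pi_a$ be an object of $\Rep_{c'}(\wh\BG')$, with
$\Pi_a\in\Rep(\BL,Vect)$. Define
$$\theta:I'(\Pi)\to\Pi\otimes\CC,\qquad\theta(f)(x)=f(x)\,x^{-1}.$$
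In detail, fix $n$ and $b$, and take $a$ large. For $f\in I'_n(\Pi_a)$, the right-hand
side is a locally constant $\Pi_b$-valued function, unchanged when $x$ is multiplied
on the right by $\BL\times\bK^\times$. It descends to the compact space $\Gr_n$, and so
lies in $\Pi_b\otimes C(\Gr_n)$.

The map $\theta$ is natural in $\Pi$. It is equivariant for the diagonal action on
$\Pi\otimes\CC$, because
$$\theta(fg)(x)=f(gx)\,x^{-1}=\theta(f)(gx)\cdot g.$$
Moreover $\theta(\eta_\Pi(v))=v\otimes1$.

Hence $(1\otimes\nu)\circ\theta$ is a natural $\BH$-equivariant left inverse of
$\eta_\Pi$. Now take $\BH$-coinvariants and apply \eqref{coinv of ind}.
\end{proof}

\ssec{End of the proof}

Put $N=M_{\BH_2}$. Proposition \ref{step2} provides natural transformations
$$\Coinv_{\BH_2}\overset{\iota}\longrightarrow F_N
\overset{p}\longrightarrow\Coinv_{\BH_2},\qquad p\circ\iota=\on{id}.$$

Let $\alpha:\Coinv_{\BH_1}\to\Coinv_{\BH_2}$ satisfy $\alpha_M=0$. Then
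$\iota\circ\alpha=0$ by Proposition \ref{step1}, and so $\alpha=0$.

Conversely, let $\phi:M_{\BH_1}\to M_{\BH_2}$ be a $\wh\BG$-map. By the same
proposition, $\iota_M\circ\phi=\beta_M$ for some $\beta:\Coinv_{\BH_1}\to F_N$. Then
$\alpha=p\circ\beta$ satisfies $\alpha_M=\phi$. \qed

\medskip

\noindent{\it Remark.} Unwinding the bijections gives a formula for the transformation
attached to $\phi$. It is the composition
$$\Pi_{\BH_1}\overset{\eta}\longrightarrow\Pi\oL M_{\BH_1}
\overset{1\otimes\phi}\longrightarrow\Pi\oL M_{\BH_2}
\overset{p}\longrightarrow\Pi_{\BH_2}.$$

\section{Proof of Proposition \ref{induced}} \label{computation}

\ssec{}

It suffices to prove that the two maps
$$M\to I(A),\ \ m\mapsto(x\mapsto r(xm)),\qquad\quad
\sigma:M\to I'(A),\ \ m\mapsto(x\mapsto r(mx))$$
are isomorphisms. We explain this for $\sigma$; the other side is the same.

The map $\sigma$ commutes with the left action of $\BL$, which on $I'(A)$ comes from
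$A$. So we have to see that convolution identifies $\pi\oL I'(A)$ with $I'(\pi)$.
Working term by term, we may take $\pi$ to be a smooth representation of $\BL/\BL^i$
and consider
$$\pi\oL I'_n(A_i)\to I'_n(\pi).$$
A continuous section of $\wh Y'_n/\BL^i\to\Gr_n$ identifies the functor $I'_n$ on such
representations with $-\otimes C(\Gr_n)$. The displayed map then becomes the
isomorphism \eqref{unit} tensored with $C(\Gr_n)$.

\medskip

The map $M\to I(A)$ is an isomorphism term by term. Indeed, $r(xm)_i(k)=m_i(x^{-1}k)$,
and a locally constant compactly supported function on a bundle over the compact
space $\Gr_n$ is the same as a locally constant family of such functions on the fibers.

For $\sigma$, let $\sigma_{n,i}:M\to I'_n(A_i)$ be its components. We will show that
their kernels are cofinal with the kernels of the projections $M\to M_{n,i}$, and that
each $\sigma_{n,i}$ is surjective. Together these statements say that $\sigma$ is an
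isomorphism. In both arguments we put $j=i+2n$.

\ssec{}

Let $i>2n$. We claim that if $\sigma_{n,j}(m)=0$, then $m$ has zero image in $M_{n,i}$.
This proves the assertion about kernels.

Take $y\in\wh Y_n$, and choose $g\in\wh Y'_n$ with the same image in $\BG$. Apply
\eqref{right}, with $\wt g=y$, to the identity $m=(mg^{-1})g$. We get
$$m_i(y)=\int_{\BL^i/g^{-1}\BL^jg}(mg^{-1})_j(y\,u\,y^{-1})\,du.$$
By \eqref{conj}, the points $yuy^{-1}$ lie over $\BL$. The integrand is therefore
determined by $r(mg^{-1})_j=\sigma_{n,j}(m)(g^{-1})$, which is zero.

\ssec{} \label{onto}

It remains to show that any $f\in I'_n(A_i)$ is in the image of $\sigma_{n,i}$.

Let $x\in\wh Y'_n$. Since $M\to A_i$ is surjective and $x$ acts invertibly on $M$, there
is an element $m$ with $\sigma_{n,i}(m)(x)=f(x)$. Both sides are locally constant and
equivariant, so they agree over a neighborhood of $x\BL$ in $\Gr_n$. By compactness,
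we obtain a finite partition of $\Gr_n$ into open sets $U_s$, and elements $m^s$ of
$M$, such that $\sigma_{n,i}(m^s)=f$ over $U_s$.

By \eqref{conj}, the rule $y\mapsto y^{-1}\BL$ is a well-defined continuous map
$\wh Y_n/\BL^j\to\Gr_n$. So we can define an element of $M_{n,j}$ by
$$m_j(y)=m^s_j(y)\qquad\text{when } y^{-1}\BL\in U_s.$$
Extend it to an element $m$ of $M$.

Formula \eqref{right}, with $g=x$ and $y\in\BL$, shows that $\sigma_{n,i}(m)(x)$ depends
only on the restriction of $m_j$ to the coset $\BL\,\wt x^{\,-1}\subset\wh Y_n$. If
$x\BL\in U_s$, then $m_j=m^s_j$ on this coset. Hence $\sigma_{n,i}(m)=f$. \qed

\end{document}
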